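\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Cb}{C^\infty_{\mathrm{bdd}}}

\title{Error analysis for approximations to one-dimensional SDEs\\
via the Lamperti coordinate and exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Aida and Naganuma on the asymptotic
error distributions of the Euler, Milstein type and Crank-Nicolson schemes for
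one-dimensional equations with drift driven by fractional Brownian motion. The
hypotheses and conclusions are unchanged. In the Lamperti coordinate,
Gronwall's inequality reduces the error to a weighted sum of Gaussian
polynomials. We expand the weights in Fourier series, and then a single
explicit moment identity gives both tightness and the limit law. The proof
uses no Malliavin calculus, no rough path estimate and no earlier central
limit theorem.
\end{abstract}

\section{Introduction}

Let $B$ be a one-dimensional fractional Brownian motion (fBm) with Hurst
parameter $1/3<H<1$, and let $X$ solve the stochastic differential equation
(SDE)
\begin{equation}\label{sde}
X_t=\xi+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,d^\circ B_s,\qquad t\in[0,1].
\end{equation}
Here $\xi\in\R$, and the last term is the Russo-Vallois symmetric integral.
We are concerned with the limit of the normalized error of three schemes for
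\eqref{sde}.

Neuenkirch-Nourdin \cite{NN} found this limit for the Euler scheme with
$H>1/2$. For $b\equiv0$, Gradinaru-Nourdin \cite{GN} treated Milstein type
schemes, and Naganuma \cite{Na} treated the Crank-Nicolson scheme with
$1/3<H<1/2$. Aida-Naganuma \cite{AN} obtained the limits for all three schemes
in the presence of a drift. Theirs are the theorems proved here.

The known proofs have two parts. The first reduces the error to weighted sums.
In \cite{AN}, the scheme is represented as the solution driven by a perturbed
path. The perturbation is then computed from Fr\'echet derivatives of the
solution map, an expansion in iterated integrals and a bootstrap estimate.
Later work of Aida-Naganuma \cite{AN2} and Ueda \cite{Ue} interpolates between
the scheme and the solution, and estimates the discrete Jacobians of the
interpolation by rough path arguments. The second part is a central limit
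theorem for the weighted sums. It is usually deduced from the theorem for
unweighted sums by freezing the weight on blocks. The cost of freezing is
controlled by Malliavin calculus \cite{NNT,Na,AN}, or by the discrete sewing
lemma and estimates in Wiener chaos, as in Liu-Tindel \cite{LT}.

We replace both parts. In the Lamperti coordinate the solution is $Y=B+A$
with $A$ Lipschitz. We write the \emph{scheme} in this coordinate as well. A
step of length $\Delta$ is then, up to a negligible error, a map with
derivative $1+O(\Delta)$, so the first part becomes Gronwall's inequality. For
the second part we expand the weight $f(Y)$ in a Fourier series and use
\[
e^{i\theta Y}=e^{i\theta A}\,e^{i\theta B}.
\]
The first factor is Lipschitz and is removed by ordinary integration by parts.
With the second factor as weight, all joint moments of the sums are explicit.
One bound on these moments gives tightness, the mixed Gaussian limit and the
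independence of the new Brownian motions. Thus we never freeze the weight on
blocks, and we never differentiate the solution with respect to $B$.

The ingredients have precedents. The Lamperti transform is used in
\cite[Section~3.3]{AN} to differentiate the solution map. For $b\equiv0$, the
error in that coordinate is the perturbation studied in \cite{NN,Na}. Jin
\cite{Ji} applies the transform to the Euler-Maruyama scheme in a large
deviation problem for Brownian SDEs. Our count of diagrams is that of
Breuer-Major \cite{BM}, with an exponential factor added. Fourier expansion is
combined with the method of moments by Hu-Nualart-Xu \cite{HNX} for additive
functionals of fBm. The factorization above is used by Catellier-Gubinelli
\cite{CG} in regularization by noise.

Section~\ref{s:main} states the theorems. Section~\ref{s:ode} contains the
pathwise reduction, and Section~\ref{s:var} states two limit theorems for
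weighted sums. Section~\ref{s:cn} treats the Crank-Nicolson scheme and
Section~\ref{s:em} the other two. The results of Section~\ref{s:var} are
proved in Appendixes~\ref{a:gauss} and \ref{a:var}.

We use the following notation. The class $\Cb$ consists of the smooth
functions on $\R$ that are bounded along with all their derivatives, and
$\|\cdot\|$ is the uniform norm. For $m\ge1$ and $0\le k<2^m$, put
\[
\Delta=2^{-m},\quad \tau_k=k\Delta,\quad I_k=[\tau_k,\tau_{k+1}],\quad
z_k=B_{\tau_{k+1}}-B_{\tau_k},\quad
\beta_k=\tfrac12(B_{\tau_k}+B_{\tau_{k+1}}).
\]
Dependence on $m$ is suppressed, and limits are taken as $m\to\infty$ unless
stated otherwise. The linear interpolation of the partial sums of a sequence
$(x_k)$ is
\[
\Sigma_t\{x_k\}=\Delta^{-1}\int_0^t x_{k(s)}\,ds,\qquad k(s)=\lfloor 2^ms\rfloor .
\]
In pathwise estimates, $O(\cdot)$ and $o(\cdot)$ may depend on the path of
$B$, but are uniform in $k$ and in the time and space variables.

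\section{Main results}\label{s:main}

Let $b,\sigma\in\Cb$. As in \cite{AN}, $X$ is the Doss-Sussmann solution of
\eqref{sde}; it is recalled in Section~\ref{s:ode}.

\begin{definition}
Each scheme $\bar X=\bar X^{(m)}$ starts at $\xi$. For $t\in I_k$, write
$x=\bar X_{\tau_k}$, $h=t-\tau_k$ and $z=B_t-B_{\tau_k}$. The Euler, Milstein
type and Crank-Nicolson schemes are given, in this order, by
\begin{align*}
\bar X_t&=x+b(x)h+\sigma(x)z,\\
\bar X_t&=x+b(x)h+\sigma(x)z+\tfrac12[bb'](x)h^2
 +\tfrac12[\sigma b'+\sigma'b](x)hz+\tfrac12[\sigma\sigma'](x)z^2,\\
\bar X_t&=x+\tfrac12\{b(x)+b(\bar X_t)\}h+\tfrac12\{\sigma(x)+\sigma(\bar X_t)\}z .
\end{align*}
\end{definition}

The last equation is uniquely solvable for large $m$; see
Section~\ref{s:well}. The following hypothesis is in force throughout.

\begin{hypothesis}\label{hyp}
$\inf\sigma>0$.
\end{hypothesis}

Put $\Wr=\sigma b'-\sigma'b$ and $g_1=\Wr/\sigma$. For a continuous path $u$,
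define
\begin{gather*}
J_t=\exp\Bigl(\int_0^tb'(X_s)\,ds+\int_0^t\sigma'(X_s)\,d^\circ B_s\Bigr),\\
(\Lop u)_t=\sigma(X_t)u_t+J_t\int_0^tJ_s^{-1}\Wr(X_s)u_s\,ds.
\end{gather*}
Let $W$ and $\tilde W$ be standard Brownian motions such that $B,W,\tilde W$
are independent, and set
\[
\rho(l)=\tfrac12\bigl(|l+1|^{2H}+|l-1|^{2H}-2|l|^{2H}\bigr),\qquad
\sigma_{3,H}=\Bigl(6\sum_{l\in\mathbf Z}\rho(l)^3\Bigr)^{1/2}.
\]
All limits of processes refer to the uniform norm on $[0,1]$. The next three
theorems are due to Aida and Naganuma \cite[Section~2]{AN}.

\begin{theorem}[Euler scheme]\label{t:e}
Let $1/2<H<1$. Then $2^{m(2H-1)}(\bar X-X)\to\Lop U$ in probability, where
$U_t=-\frac12\int_0^t\sigma'(X_s)\,ds$.
\end{theorem}

\begin{theorem}[Milstein type scheme]\label{t:m}
Set
\begin{gather*}
f_3=-\tfrac16[(\sigma')^2+\sigma\sigma''],\qquad
f_4^\dagger=\tfrac1{24}[\sigma^2\sigma'''+6\sigma\sigma'\sigma''+3(\sigma')^3],\\
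\psi=-\frac{\sigma'(\sigma b'+\sigma'b)+\sigma(\sigma''b+\sigma b'')}{4\sigma}.
\end{gather*}
\begin{enumerate}
\item If $1/3<H<1/2$, then $2^{m(4H-1)}(\bar X-X)\to\Lop U$ in probability,
where $U_t=3\int_0^tf_4^\dagger(X_s)\,ds$.
\item If $H=1/2$, then $2^m(\bar X-X)\to\Lop U$ weakly, where
\begin{equation}\label{U}
\begin{split}
U_t={}&\int_0^t[\psi+3f_4^\dagger](X_s)\,ds+3\int_0^tf_3(X_s)\circ dB_s\\
&+\sqrt6\int_0^tf_3(X_s)\,dW_s+\frac1{\sqrt{12}}\int_0^tg_1(X_s)\,d\tilde W_s
\end{split}
\end{equation}
and $\circ\,dB$ is the Stratonovich integral.
\end{enumerate}
\end{theorem}

\begin{theorem}[Crank-Nicolson scheme]\label{t:cn}
Set
\[
f_3=\tfrac1{12}[(\sigma')^2+\sigma\sigma''],\qquad f_4^\dagger=0,\qquad
\psi=\tfrac14[\sigma'b'+\sigma''b].
\]
Let $1/3<H\le1/2$. Then $2^{m(3H-1/2)}(\bar X-X)\to\Lop U$ weakly, where $U$
is as follows.
\begin{enumerate}
\item If $H<1/2$, then $U_t=\sigma_{3,H}\int_0^tf_3(X_s)\,dW_s$.
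\item If $H=1/2$, then $U$ is given by \eqref{U} with the present
$f_3,f_4^\dagger,\psi$.
\end{enumerate}
\end{theorem}

We add three remarks.
\begin{enumerate}
\item The proof gives the weak limits jointly with $B$, and almost sure
convergence in Theorem~\ref{t:e}.
\item We use only textbook facts. The main ones are the H\"older continuity of
fBm, Wick's formula for Gaussian moments, and Kolmogorov's criterion in the
following form \cite[Chapters~I and XIII]{RY}. A family of continuous
processes $S$ with $S_0=0$ and $\E|S_t-S_s|^4\le L^4|t-s|^2$ is tight in
$C[0,1]$, and $\E\|S\|\le CL$ for an absolute constant $C$.
\item Our argument relies on dimension one and on Hypothesis~\ref{hyp}, both
assumed in \cite{AN}. The rough path methods are more general: \cite{AN2}
treats systems, \cite{Ue} reaches $H>1/4$ for the Crank-Nicolson scheme, and
\cite{LT} allows general controlled weights. We do not reprove these
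extensions.
\end{enumerate}

\section{ODEs driven by H\"older paths}\label{s:ode}

Fix $\lambda<H$ so close to $H$ that
\begin{equation}\label{lambda}
\begin{cases}
3\lambda>1\ \text{ and }\ 5\lambda>3H+\frac12,&\text{if }H\le1/2,\\
2\lambda>1\ \text{ and }\ \lambda>2H-1,&\text{if }H>1/2.
\end{cases}
\end{equation}
We work on the event of probability one on which $B$ is $\lambda$-H\"older
continuous.

\subsection{The Lamperti coordinate}

Let $G$ solve $G'=\sigma(G)$ with $G(0)=\xi$. Then $G'\in\Cb$ and
$\inf G'>0$. The function $a=(b/\sigma)\circ G$ belongs to $\Cb$, and
$a'=g_1\circ G$. Let $Y$ be the unique solution of
\[
Y_t=B_t+A_t,\qquad A_t=\int_0^ta(Y_s)\,ds .
\]
The path $A$ is Lipschitz with constant $\|a\|$. By Gronwall's inequality,
$B\mapsto Y$ is continuous on $C[0,1]$.

We have $X=G(Y)$. Indeed, the flow of $\sigma$ is
$\phi(x,v)=G(G^{-1}(x)+v)$. Hence $G(Y_t)=\phi(D_t,B_t)$, where $D=G(A)$
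solves $\dot D_t=[b(\phi)/\partial_1\phi](D_t,B_t)$ with $D_0=\xi$. This is
the definition of the Doss-Sussmann solution.

We put $\bar Y=G^{-1}(\bar X)$. Weights will be evaluated at the points
\[
M_k=Y_{\tau_k}+\tfrac12z_k=A_{\tau_k}+\beta_k .
\]
Recall that $\int_0^tv_s\,d^\circ B_s$ is the limit, as
$\epsilon\downarrow0$, of
$\frac1{2\epsilon}\int_0^t(v_s+v_{s'})(B_{s'}-B_s)\,ds$, where
$s'=(s+\epsilon)\wedge t$. The following chain rule is well known (see
\cite[Section~3.1]{AN}); we include its proof.

\begin{lemma}\label{l:chain}
Let $P$ be smooth and $f=P'$. Then
\[
\int_0^tf(Y_s)\,d^\circ B_s=P(Y_t)-P(0)-\int_0^t[fa](Y_s)\,ds
=\lim_{m\to\infty}\Sigma_t\{f(M_k)z_k\},
\]
and the limit is uniform in $t$.
\end{lemma}

\begin{proof}
Call the middle expression $Q_t$. The trapezoidal rule for
$\int_{Y_s}^{Y_{s'}}f$ has error $O(|s'-s|^{3\lambda})$. Therefore, uniformly
as $s'-s\downarrow0$,
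\[
Q_{s'}-Q_s=\tfrac12\{f(Y_s)+f(Y_{s'})\}(B_{s'}-B_s)+o(s'-s).
\]
For the first equality, take $s'=(s+\epsilon)\wedge t$, divide by $\epsilon$
and integrate in $s$. For the second, take $[s,s']=I_k$ and sum, noting that
the average of the two values of $f$ is $f(M_k)+O(\Delta^{2\lambda}+\Delta)$.
\end{proof}

Thus $\int_0^\cdot f(Y)\,d^\circ B$ is a continuous function of $B$, and for
$H=1/2$ it is the Stratonovich integral. The choice $P=\log G'$ gives
$J_t=\sigma(X_t)\sigma(\xi)^{-1}\exp\int_0^ta'(Y_s)\,ds$. By variation of
constants,
\begin{equation}\label{L}
\Lop u=G'(Y)v,\qquad\text{where $v$ solves}\quad
v_t=u_t+\int_0^ta'(Y_s)v_s\,ds .
\end{equation}
In particular $\|\Lop u\|\le C\|u\|$, and $\Lop u$ is continuous in $(B,u)$.

\subsection{Propagation of one-step errors}

In the next proposition, $\Psi_k$ describes one step of the scheme, and
$\kappa_k$ is the error of that step when it starts on the exact solution.

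\begin{proposition}\label{p:prop}
Let $r=r_m$ be deterministic with $\Delta\le r\to0$. Suppose that there are
random $C^1$ functions $\Psi_k$ and random variables $\kappa_k$ such that,
almost surely,
\begin{gather}
\bar Y_t=\bar Y_{\tau_k}+B_t-B_{\tau_k}+a(\bar Y_{\tau_k})(t-\tau_k)+o(\Delta),
 \qquad t\in I_k,\label{h1}\\
\bar Y_{\tau_{k+1}}=\Psi_k(\bar Y_{\tau_k})+o(r\Delta),\qquad
 \Psi_k'=1+\Delta a'+o(\Delta),\label{h2}\\
\Psi_k(Y_{\tau_k})-Y_{\tau_{k+1}}=\kappa_k+o(r\Delta),\qquad
 \kappa_k=o(\Delta).\label{h3}
\end{gather}
Put $K=\Sigma\{\kappa_k\}$. If $(B,K/r)\to(B,U)$ weakly, in probability or
almost surely, then $(B,(\bar X-X)/r)\to(B,\Lop U)$ in the same sense.
\end{proposition}

\begin{proof}
Let $e=\bar Y-Y$ and $\varepsilon=\|K\|+r$. By \eqref{h3},
$\varepsilon\to0$. From \eqref{h2} and \eqref{h3},
\begin{equation}\label{rec}
e_{\tau_{k+1}}-e_{\tau_k}
=\kappa_k+\Delta\{a(\bar Y_{\tau_k})-a(Y_{\tau_k})\}+o(\Delta)(|e_{\tau_k}|+r).
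\end{equation}
Summation gives
$|e_{\tau_k}|\le O(\varepsilon)+O(\Delta)\sum_{j<k}|e_{\tau_j}|$. Hence
$e_{\tau_k}=O(\varepsilon)$ by the discrete Gronwall inequality.

Let $t\in I_k$. The path $Y$ also satisfies \eqref{h1}, and
$\Delta\le\varepsilon$. So $e_t-e_{\tau_k}$ and $K_t-K_{\tau_k}$ are
$o(\varepsilon)$, and consequently
$a(\bar Y_{\tau_k})-a(Y_{\tau_k})=a'(Y_t)e_t+o(\varepsilon)$. Summing
\eqref{rec} again, we get
\[
e_t=K_t+\int_0^ta'(Y_s)e_s\,ds+o(\varepsilon).
\]
By \eqref{L}, $\bar X-X=G'(Y)e+O(\varepsilon^2)=\Lop K+o(\varepsilon)$. Now
divide by $r$. The ratio $\varepsilon/r=1+\|K/r\|$ is bounded in probability,
and almost surely bounded in the third case. The continuity of $\Lop$
finishes the proof.
\end{proof}

\section{Convergence of variation functionals}\label{s:var}

Besides powers of $z_k$, the one-step errors involve only
\[
\zeta_k=\int_{I_k}(\beta_k-B_s)\,ds,\qquad \chi_k=\int_{I_k}(\beta_k-B_s)^2\,ds .
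\]
The even terms obey a law of large numbers.

\begin{proposition}\label{p:lln}
Let $x_k$ be one of $\Delta^{-2H}z_k^2$, $\Delta^{-4H}z_k^4$ and
$\Delta^{-1-2H}\chi_k$, and let $f$ be continuous. Then, almost surely,
\[
\Delta\,\Sigma\{f(M_k)x_k\}\to\E[x_0]\int_0^\cdot f(Y_s)\,ds .
\]
The mean $\E[x_0]$ does not depend on $m$. It is $1$ in the first case and $3$
in the second. In the third it is $1/4$ when $H=1/2$.
\end{proposition}

For the odd terms, let $H\le1/2$ and set
\[
\gamma_{3,k}=\Delta^{-H}z_k,\qquad
\eta_{3,k}=\gamma_{3,k}^3-3\gamma_{3,k},\qquad
\gamma_{1,k}=\eta_{1,k}=\Delta^{-3H}\zeta_k .
\]
For $q\in\{1,3\}$, define $V_q(f)=\Delta^{1/2}\Sigma\{f(M_k)\eta_{q,k}\}$. Put
$c_3=\sigma_{3,H}$, which is $\sqrt6$ if $H=1/2$. Put $c_1=1/\sqrt{12}$ if
$H=1/2$, and $c_1=0$ if $H<1/2$.

\begin{theorem}\label{t:clt}
Let $1/3<H\le1/2$, and let $f$ and $g$ be smooth. Then, weakly in
$C([0,1];\R^3)$,
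\[
(B,V_3(f),V_1(g))\to
\Bigl(B,\ c_3\int_0^\cdot f(Y_s)\,dW_s,\ c_1\int_0^\cdot g(Y_s)\,d\tilde W_s\Bigr).
\]
\end{theorem}

These statements are variants of those in \cite[Section~4]{AN}; for weights
that are functions of $B$, see \cite{NNT,NZ}. The appendixes prove them
without using those papers.

\section{The Crank-Nicolson scheme}\label{s:cn}

In this section $1/3<H\le1/2$, and $O_j$ stands for $O(\Delta^{j\lambda})$.
By \eqref{lambda},
\begin{equation}\label{orders}
\Delta=O_2,\qquad O_3=o(\Delta),\qquad O_5=o(\Delta\cdot\Delta^{3H-1/2}).
\end{equation}

\subsection{Well-definedness of the scheme}\label{s:well}

Suppose that
$\|b'\|\Delta+\|\sigma'\|\sup_{|t-s|\le\Delta}|B_t-B_s|\le1$. Then the
right-hand side of the Crank-Nicolson equation is a contraction in $\bar X_t$
with constant $1/2$. So the equation has a unique solution, continuous in $t$.
Otherwise we put $\bar X\equiv\xi$. Almost surely the inequality holds for all
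large $m$. The exceptional set in \cite{AN} is different, but almost surely the
two definitions agree for all large $m$.

\subsection{Proof of Theorem~\ref{t:cn}}

For $t\in I_k$, write $y=\bar Y_{\tau_k}$, $h=t-\tau_k=O_2$,
$z=B_t-B_{\tau_k}=O_1$ and $M=y+z/2$. We consider schemes with an expansion
\begin{equation}\label{step}
\bar Y_t=y+z+\Bigl[ah+\tfrac12aa'h^2+p_3z^3+p_4z^4
 +\bigl(p_0+\tfrac18a''\bigr)hz^2\Bigr](M)+O_5,
\end{equation}
where $p_0,p_3,p_4\in\Cb$. The theorem follows from two lemmas, which are
proved in the next subsection.

\begin{lemma}\label{l:cn}
The Crank-Nicolson scheme satisfies \eqref{step} with
$(p_0,p_3,p_4)=(\psi,f_3,0)\circ G$, where $\psi$ and $f_3$ are as in
Theorem~\ref{t:cn}.
\end{lemma}

\begin{lemma}\label{l:K}
A scheme satisfying \eqref{step} satisfies \eqref{h1}--\eqref{h3} for both
$r=\Delta^{3H-1/2}$ and $r=\Delta^{4H-1}$, with
\begin{equation}\label{K}
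K=\Delta^{4H-1}K^1+\Delta^{3H-1/2}\{V_3(p_3)+V_1(a')\}+\Delta^{2H}K^2 .
\end{equation}
Here $K^1=0$ if $p_4=0$. Almost surely,
\[
K^1\to3\int_0^\cdot p_4(Y_s)\,ds,\qquad
K^2\to3\int_0^\cdot p_3(Y_s)\,d^\circ B_s+\int_0^\cdot[p_0+\alpha_Ha''](Y_s)\,ds,
\]
where $\alpha_H$ is a constant and $\alpha_{1/2}=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:cn}]
Take $r=\Delta^{3H-1/2}$, and note that $K^1=0$. By
Proposition~\ref{p:prop}, it suffices to show that $(B,K/r)\to(B,U)$ weakly.

If $H<1/2$, the last term of \eqref{K} is $o(r)$ and $c_1=0$. The claim is
then Theorem~\ref{t:clt}.

If $H=1/2$, all three powers of $\Delta$ in \eqref{K} equal $r$. The limits of
$K^1$ and $K^2$ are continuous functions of $B$, so they may be added to the
joint limit in Theorem~\ref{t:clt}. Since $X=G(Y)$ and $a'=g_1\circ G$, the
sum is \eqref{U}.
\end{proof}

\subsection{Proof of key lemmas}

\begin{proof}[Proof of Lemma~\ref{l:cn}]
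Let $d=\bar Y_t-y$. As $\sigma\circ G=G'$ and $b\circ G=aG'$, the scheme reads
\[
G(y+d)-G(y)=\tfrac12\{G'(y)+G'(y+d)\}z+\tfrac12\{[aG'](y)+[aG'](y+d)\}h .
\]
The right-hand side is $O_1$, so $d=O_1$. Expand about $y_*=y+d/2$. By
symmetry every other Taylor term vanishes, and with all functions evaluated at
$y_*$,
\[
G'd+\tfrac1{24}G'''d^3
=\bigl(G'+\tfrac18G'''d^2\bigr)z+\bigl(aG'+\tfrac18(aG')''d^2\bigr)h+O_5 .
\]
In particular $d=z+ah+O_3$. Modulo $O_5$, we therefore have
$d^3=z^3+3ahz^2$, $d^2z=z^3+2ahz^2$ and $d^2h=hz^2$. Substitution gives
\[
d=z+\Bigl[ah+\frac{G'''}{12G'}z^3
 +\Bigl(\frac{(aG'')'}{4G'}+\frac{a''}8\Bigr)hz^2\Bigr](y_*)+O_5 .
\]
Since $y_*=M+\frac12a(M)h+O_3$, moving the argument from $y_*$ to $M$ adds
only $\frac12[aa'](M)h^2+O_5$. Finally, $G''=(\sigma\sigma')\circ G$ and
$aG''=(b\sigma')\circ G$, so
\begin{equation}\label{dict}
G'''/G'=(\sigma\sigma')'\circ G,\qquad (aG'')'/G'=(b\sigma')'\circ G .
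\end{equation}
This identifies $p_3$ and $p_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:K}]
Let $\Psi_k(y)$ be the right-hand side of \eqref{step} without its remainder,
with $h=\Delta$ and $z=z_k$. Then \eqref{h1} and \eqref{h2} follow from
\eqref{orders}, since $\Delta^{4H-1}\ge\Delta^{3H-1/2}\ge\Delta$.

For $s\in I_k$ we have $Y_s-M_k=B_s-\beta_k+a(M_k)(s-\tau_k)+O_3$. Expand
$a(Y_s)$ to second order about $M_k$ and integrate over $I_k$. This gives
\[
Y_{\tau_{k+1}}=Y_{\tau_k}+z_k
 +\bigl[a\Delta+\tfrac12aa'\Delta^2-a'\zeta_k+\tfrac12a''\chi_k\bigr](M_k)+O_5 .
\]
Hence \eqref{h3} holds with
\[
\kappa_k=\bigl[p_3z_k^3+p_4z_k^4+a'\zeta_k+p_0\Delta z_k^2
 +\tfrac18a''(\Delta z_k^2-4\chi_k)\bigr](M_k)=O_3 .
\]
Inserting $z_k^3=\Delta^{3H}\eta_{3,k}+3\Delta^{2H}z_k$, we obtain \eqref{K}
with
\begin{align*}
K^1&=\Delta^{1-4H}\Sigma\{p_4(M_k)z_k^4\},\\
K^2&=3\Sigma\{p_3(M_k)z_k\}
 +\Delta^{1-2H}\Sigma\{[p_0+\tfrac18a''](M_k)z_k^2\}
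 -\tfrac12\Delta^{-2H}\Sigma\{a''(M_k)\chi_k\}.
\end{align*}
Lemma~\ref{l:chain} and Proposition~\ref{p:lln} give the limits, with
$\alpha_H=\frac18-\frac12\E[\Delta^{-1-2H}\chi_0]$.
\end{proof}

\section{The Euler scheme and the Milstein scheme}\label{s:em}

We keep the notation $y,h,z,M$ and put $v=z+a(y)h$.

\subsection{The Euler scheme}

\begin{proof}[Proof of Theorem~\ref{t:e}]
The scheme reads $G(\bar Y_t)=G(y)+G'(y)v$. Put
$p_2=-G''/(2G')=-\frac12\sigma'\circ G$. Taylor's formula for $G^{-1}$ and the
inequality $2\lambda>1$ give
\[
\bar Y_t=y+v+p_2(y)v^2+O(\Delta^{3\lambda})
=y+z+a(y)h+p_2(M)z^2+O(\Delta^{1+\lambda}).
\]
Let $\Psi_k(y)=y+z_k+a(y)\Delta+p_2(y+z_k/2)z_k^2$. We also have
$Y_{\tau_{k+1}}=Y_{\tau_k}+z_k+a(Y_{\tau_k})\Delta+O(\Delta^{1+\lambda})$. By
\eqref{lambda}, conditions \eqref{h1}--\eqref{h3} hold with $r=\Delta^{2H-1}$
and $\kappa_k=p_2(M_k)z_k^2$. Proposition~\ref{p:lln} gives $K/r\to U$ almost
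surely, and Proposition~\ref{p:prop} applies.
\end{proof}

\subsection{The Milstein scheme}

Here $1/3<H\le1/2$ again.

\begin{lemma}\label{l:m}
The Milstein type scheme satisfies \eqref{step} with
$(p_0,p_3,p_4)=(\psi,f_3,f_4^\dagger)\circ G$, where the functions are as in
Theorem~\ref{t:m}.
\end{lemma}

\begin{proof}
Functions without an argument are evaluated at $y$. With
$u=v+\frac12a'hv$, the scheme is exactly
\[
G(\bar Y_t)=G+G'u+\tfrac12G''v^2 .
\]
Modulo $O_5$ we have $u^2=v^2+a'hz^2$, $u^3=z^3+3ahz^2$ and $u^4=z^4$.
Subtracting the Taylor expansion of $G(y+u)$, we find
\[
G(\bar Y_t)-G(y+u)
=-\tfrac16G'''z^3-\tfrac1{24}G^{(4)}z^4-\tfrac12(aG'')'hz^2+O_5 .
\]
Thus $\bar Y_t-y-u=O_3$, and the left-hand side equals
$(G'+G''z+O_2)(\bar Y_t-y-u)$. With $p_3=-G'''/(6G')$, division gives
\[
\bar Y_t=y+u+p_3z^3
 +\Bigl(\frac{G''G'''}{6(G')^2}-\frac{G^{(4)}}{24G'}\Bigr)z^4
 -\frac{(aG'')'}{2G'}hz^2+O_5 .
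\]
We move the argument to $M$ by means of
\[
u=z+\bigl[ah+\tfrac12aa'h^2-\tfrac18a''hz^2\bigr](M)+O_5,\qquad
p_3(y)=\bigl[p_3-\tfrac12p_3'z\bigr](M)+O_2 .
\]
The result is \eqref{step} with
\[
p_4=\frac{G^{(4)}}{24G'}+\frac{G''G'''}{12(G')^2},\qquad
p_0=-\frac{a''}4-\frac{(aG'')'}{2G'} .
\]
These are the asserted functions, by \eqref{dict} and the identities
\[
\frac{G^{(4)}}{G'}=\bigl[\sigma^2\sigma'''+4\sigma\sigma'\sigma''+(\sigma')^3\bigr]\circ G,
\qquad
a''=\Bigl[\sigma b''-\sigma''b-\sigma'b'+\frac{(\sigma')^2b}{\sigma}\Bigr]\circ G .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:m}]
Use Lemmas~\ref{l:m} and \ref{l:K} with $r=\Delta^{4H-1}$. If $H<1/2$, then
$4H-1<3H-\frac12<2H$. Also, $V_3(p_3)$ and $V_1(a')$ are tight by
Theorem~\ref{t:clt}. Hence $K/r\to3\int_0^\cdot f_4^\dagger(X_s)\,ds$ in
probability. If $H=1/2$, then $(B,K/r)\to(B,U)$ weakly, exactly as in the
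proof of Theorem~\ref{t:cn}. In both cases Proposition~\ref{p:prop} applies.
\end{proof}

\appendix

\section{Gaussian analysis}\label{a:gauss}

\subsection{Covariances}

Write $B_I$ for the increment of $B$ over an interval $I$. For
$I\subset I_k$ and $I'\subset I_l$,
\[
|\E[B_IB_{I'}]|\le\Delta^{2H}|\rho(k-l)| .
\]
For $k=l$ this is the Cauchy-Schwarz inequality. For $k\ne l$ it holds because
$\E[B_IB_{I'}]=H(2H-1)\int_I\int_{I'}|s-s'|^{2H-2}\,ds'\,ds$ has an integrand
of constant sign. The same formula shows that $\rho(l)=O(|l|^{2H-2})$, and
that $\rho(l)=0$ for $l\neq0$ if $H=1/2$. So $\rho$ is absolutely summable for
$H\le1/2$. For such $H$ we also have $|\E[B_tB_I]|\le|I|^{2H}$ for all $t$,
since $|x^{2H}-y^{2H}|\le|x-y|^{2H}$.

For $s\in I_k$ we have
$\beta_k-B_s=\frac12(B_{[s,\tau_{k+1}]}-B_{[\tau_k,s]})$. Hence each of
\[
\Delta^{-H}z_k,\qquad \Delta^{-H}(\beta_k-B_s)\quad(s\in I_k),\qquad
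\Delta^{-1-H}\zeta_k
\]
is an average of variables $\pm\Delta^{-H}B_I$ with $I\subset I_k$. If
$\gamma$ is one of these three, and $\gamma'$ is one of them with $l$ in place
of $k$, then
\begin{equation}\label{cov}
|\E[\gamma\gamma']|\le|\rho(k-l)|\le1,\qquad\text{and}\qquad
|\E[B_t\gamma]|\le\Delta^H\quad\text{if }H\le1/2 .
\end{equation}

For the rest of this appendix, let $1/3<H\le1/2$ and $q,q'\in\{1,3\}$.

\begin{lemma}\label{l:cov}
Put $\delta_q=\max_{k,l}|\E[B_{\tau_l}\gamma_{q,k}]|$, where $\tau_l$ runs
over all grid points in $[0,1]$.
\begin{enumerate}
\item $|\E[\gamma_{q,k}\gamma_{q',l}]|\le|\rho(k-l)|$.
\item $\delta_q^q\le\Delta^{1/2}$ and $\delta_q^q=o(\Delta^{1/2})$.
\item For each $l$, the number $q!\,\E[\gamma_{q,k}\gamma_{q,k+l}]^q$ does not
depend on $k$ and has a limit $\nu_q(l)$. Moreover
$\sum_{l\in\mathbf Z}\nu_q(l)=c_q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
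Since $\gamma_{1,k}=\Delta^{1-2H}\cdot\Delta^{-1-H}\zeta_k$, the bounds
\eqref{cov} give (1), $\delta_3^3\le\Delta^{3H}$ and
$\delta_1\le\Delta^{1-H}$. They also give $\nu_1=0$ if $H<1/2$. Independence
of $k$ is stationarity of increments, and $\nu_3(l)=6\rho(l)^3$.

It remains to treat $q=1$ and $H=1/2$. Then
$\zeta_k=\int_{I_k}(s-\tau_k-\Delta/2)\,dB_s$. These variables are orthogonal
to each other and to every $z_l$, and have variance $\Delta^3/12$. Hence
$\delta_1=0$, $\nu_1(0)=1/12$ and $\nu_1(l)=0$ for $l\ne0$.
\end{proof}

\subsection{Moments of sums with exponential weights}

Write $W^3=W$ and $W^1=\tilde W$. For $\theta\in\R$, set
\[
S^{q,\theta}_t=\Delta^{1/2}\Sigma_t\{e^{i\theta\beta_k}\eta_{q,k}\},\qquad
\hat S^{q,\theta}_t=c_q\int_0^te^{i\theta B_s}\,dW^q_s .
\]

\begin{lemma}\label{l:mom}
The following hold.
\begin{enumerate}
\item $\E|S^{q,\theta}_t-S^{q,\theta}_s|^4\le C(1+|\theta|)^{12}|t-s|^2$,
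where $C$ depends only on $H$.
\item Let $Z_0$ be a real linear combination of finitely many values of $B$ at
dyadic rationals. For all $n\ge0$, $q_j\in\{1,3\}$, $\theta_j\in\R$ and dyadic
rationals $t_j\in[0,1]$,
\[
\E\Bigl[e^{iZ_0}\prod_{j=1}^nS^{q_j,\theta_j}_{t_j}\Bigr]\to
\E\Bigl[e^{iZ_0}\prod_{j=1}^n\hat S^{q_j,\theta_j}_{t_j}\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The moment identity.} Suppose first that all times involved are grid
points. In (2) this is so for large $m$. In both parts, the left-hand side
then has the form
\begin{equation}\label{sum}
\Delta^{n/2}\sum_{k_1,\dots,k_n}\E\Bigl[e^{iZ}\prod_{j=1}^n\eta_{q_j,k_j}\Bigr],
\qquad Z=Z_0+\sum_{j=1}^n\theta_j\beta_{k_j},
\end{equation}
where each $k_j$ runs over a set of at most $N$ indices, with $1\le N\le2^m$.

Write $\gamma_j=\gamma_{q_j,k_j}$. Since $(Z,\gamma_1,\dots,\gamma_n)$ is a
centered Gaussian vector,
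\[
\E\Bigl[e^{iZ}\prod_je^{x_j\gamma_j-x_j^2\E[\gamma_j^2]/2}\Bigr]
=\E[e^{iZ}]\exp\Bigl(i\sum_jx_j\E[Z\gamma_j]
 +\sum_{j<j'}x_jx_{j'}\E[\gamma_j\gamma_{j'}]\Bigr).
\]
Apply $\prod_j\partial_{x_j}^{q_j}$ at $x=0$. This gives
\begin{equation}\label{diag}
\E\Bigl[e^{iZ}\prod_j\eta_{q_j,k_j}\Bigr]
=\E[e^{iZ}]\sum_\Gamma\prod_j\frac{q_j!}{d_j!}\bigl(i\E[Z\gamma_j]\bigr)^{d_j}
 \prod_{j<j'}\frac{\E[\gamma_j\gamma_{j'}]^{\mu_{jj'}}}{\mu_{jj'}!}.
\end{equation}
Here $\Gamma$ runs over the finitely many multigraphs without loops on
$\{1,\dots,n\}$ such that $d_j:=q_j-\deg j\ge0$ for all $j$, and $\mu_{jj'}$
is the number of edges between $j$ and $j'$.

\emph{The contribution of one graph.} Let $\Theta$ be $1+\sum_j|\theta_j|$
plus the sum of the absolute values of the coefficients of $Z_0$. Then
$|\E[Z\gamma_j]|\le\Theta\delta_{q_j}$ and $|\E[e^{iZ}]|\le1$.

Choose a spanning tree in each connected component $\mathcal C$ of $\Gamma$.
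Bound $|\E[\gamma_j\gamma_{j'}]|$ by $|\rho(k_j-k_{j'})|$ on the tree edges,
and by $1$ on all other edges. Sum over the indices, starting from the leaves.
Each tree edge contributes at most $\sum_l|\rho(l)|$, and each root at most
$N$. So the contribution of $\Gamma$ to \eqref{sum} is bounded in absolute
value by
\begin{equation}\label{bound}
C_n\Theta^{3n}\prod_{\mathcal C}\omega(\mathcal C),\qquad
\omega(\mathcal C)=N\Delta^{|\mathcal C|/2}\prod_{j\in\mathcal C}\delta_{q_j}^{d_j},
\end{equation}
where $|\mathcal C|$ is the number of vertices. We always have
\begin{equation}\label{omega}
\omega(\mathcal C)\le(N\Delta)^{|\mathcal C|/2}\le1 .
\end{equation}
For $|\mathcal C|\ge2$ this follows from $N\ge1$ and $\delta_q\le1$. An
isolated vertex has $d_j=q_j$, so Lemma~\ref{l:cov}(2) gives
$\omega(\mathcal C)\le N\Delta\le(N\Delta)^{1/2}$.

\emph{Proof of (1).} Take $Z_0=0$, $n=4$,
$(\theta_j)=(\theta,\theta,-\theta,-\theta)$ and $N\Delta=|t-s|$. Then
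\eqref{bound} and \eqref{omega} give (1) for grid points. Since
$S^{q,\theta}$ is linear on each $I_k$, (1) also holds for $s,t$ in the same
$I_k$. A general interval splits into at most three intervals of these two
kinds.

\emph{Proof of (2).} Take $N=2^m$. Then $\omega(\mathcal C)\to0$ if
$|\mathcal C|\ge3$. By Lemma~\ref{l:cov}(2), the same holds if
$|\mathcal C|=1$, or if $|\mathcal C|=2$ and $d_j>0$ for some
$j\in\mathcal C$. The graphs that remain are the partitions $\pi$ of
$\{1,\dots,n\}$ into pairs $\{j,j'\}$ with $q_j=q_{j'}=\mu_{jj'}$. Such a
$\pi$ contributes
\[
\Delta^{n/2}\sum_{k_1,\dots,k_n}\E[e^{iZ}]
 \prod_{\{j,j'\}\in\pi}q_j!\,\E[\gamma_j\gamma_{j'}]^{q_j}.
\]
Fix the lags $l_{jj'}=k_{j'}-k_j$. The sum over the other $n/2$ indices,
including the factor $\Delta^{n/2}$, is bounded by
$\prod_\pi6|\rho(l_{jj'})|$, which is summable over the lags. It is a Riemann
sum, and by the continuity of $B$ and Lemma~\ref{l:cov}(3) it tends to
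\[
\E\Bigl[e^{iZ_0}\prod_{\{j,j'\}\in\pi}\nu_{q_j}(l_{jj'})
 \int_0^{t_j\wedge t_{j'}}e^{i(\theta_j+\theta_{j'})B_s}\,ds\Bigr].
\]
By dominated convergence in the lags, \eqref{sum} therefore tends to
\[
\E\Bigl[e^{iZ_0}\sum_\pi\prod_{\{j,j'\}\in\pi}c_{q_j}^2
 \int_0^{t_j\wedge t_{j'}}e^{i(\theta_j+\theta_{j'})B_s}\,ds\Bigr].
\]
By Wick's formula, the sum over $\pi$ equals
$\E[\prod_j\hat S^{q_j,\theta_j}_{t_j}\mid B]$.
\end{proof}

\section{Proof of convergence of variation functionals}\label{a:var}

\begin{proof}[Proof of Proposition~\ref{p:lln}]
By stationarity and scaling, $\E[x_k]$ depends on neither $k$ nor $m$. For
$H=1/2$ we have $\E[(\beta_k-B_s)^2]=\Delta/4$ on $I_k$, which gives the third
mean.

Let $\gamma,\gamma'$ be centered and jointly Gaussian, with variances at most
$1$. Wick's formula gives
$|\mathrm{Cov}(\gamma^p,(\gamma')^p)|\le C|\E[\gamma\gamma']|$ for $p=2,4$. By
\eqref{cov}, $|\mathrm{Cov}(x_k,x_l)|\le C|\rho(k-l)|$. Hence
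\[
\mathrm{Var}(\Delta\,\Sigma_t\{x_k\})\le C\Delta\sum_{|l|<2^m}|\rho(l)|
\le C\Delta^{\min\{1,2-2H\}},
\]
which is summable in $m$. So almost surely
$\Delta\,\Sigma_t\{x_k\}\to t\,\E[x_0]$ for all rational $t$. The convergence
is uniform in $t$, because these functions are nondecreasing.

It follows that
$\int_0^t\varphi(s)x_{k(s)}\,ds\to\E[x_0]\int_0^t\varphi(s)\,ds$ uniformly in
$t$, for every step function $\varphi$. Since $x_k\ge0$ and
$\int_0^1x_{k(s)}\,ds$ stays bounded, this extends to every continuous
$\varphi$. Take $\varphi=f(Y)$, and note that $f(M_{k(s)})\to f(Y_s)$
uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
\emph{Step 1: exponential weights.} Let $T$ be a real linear combination of
the real and imaginary parts of finitely many $S^{q,\theta}_t$, with $t$
dyadic. Let $\hat T$ be the same combination of the $\hat S^{q,\theta}_t$.
Since $\overline{S^{q,\theta}}=S^{q,-\theta}$, Lemma~\ref{l:mom}(2) gives
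$\E[e^{iZ_0}T^n]\to\E[e^{iZ_0}\hat T^n]$ for all $n$ and all $Z_0$, including
$Z_0=0$. By Taylor's formula for $e^{ix}$,
\[
\limsup_{m\to\infty}\bigl|\E[e^{i(Z_0+T)}]-\E[e^{i(Z_0+\hat T)}]\bigr|
\le\frac{2\E[\hat T^{2n}]}{(2n)!}.
\]
The right-hand side tends to $0$ as $n\to\infty$, because $\hat T$ given $B$
is centered Gaussian with variance bounded by a constant. Thus the
finite-dimensional distributions at dyadic times converge.

Lemma~\ref{l:mom}(1) and Kolmogorov's criterion give tightness. So any finite
family of the $S^{q,\theta}$ converges weakly, jointly with $B$, to the
corresponding family of the $\hat S^{q,\theta}$. The criterion applies to the
conditionally Gaussian process $\hat S^{q,\theta}$ as well, and yields
\begin{equation}\label{sup}
\E\|S^{q,\theta}\|+\E\|\hat S^{q,\theta}\|\le C(1+|\theta|)^3 .
\end{equation}

\emph{Step 2: periodic weights.} Let $f$ be smooth and periodic. Write
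$f(y)=\sum_\theta f_\theta e^{i\theta y}$, where
$\sum_\theta|f_\theta|(1+|\theta|)^4<\infty$. In
\[
V_q(f)_t=\Delta^{-1/2}\int_0^tf(A_{\tau_{k(s)}}+\beta_{k(s)})\,\eta_{q,k(s)}\,ds
\]
we replace $A_{\tau_{k(s)}}$ by $A_s$. Since $A$ is Lipschitz and
$\E|\eta_{q,k}|\le\sqrt6$, the expected uniform norm of the change is at most
$C\Delta^{1/2}$. After the replacement, the process is
\begin{equation}\label{series}
\sum_\theta f_\theta\int_0^te^{i\theta A_s}\,dS^{q,\theta}_s
=\sum_\theta f_\theta\Bigl\{e^{i\theta A_t}S^{q,\theta}_t
 -i\theta\int_0^te^{i\theta A_s}a(Y_s)S^{q,\theta}_s\,ds\Bigr\}.
\end{equation}
With $\hat S$ in place of $S$, the same identity holds, and the series equals
$c_q\int_0^tf(Y_s)\,dW^q_s$.

Each term on the right of \eqref{series} is a continuous function of
$(B,S^{q,\theta})$. By Step~1, the finite partial sums converge weakly,
jointly with $B$ and jointly for the two values of $q$ and their weights. By
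\eqref{sup}, the expected uniform norm of the term with index $\theta$ is at
most $C|f_\theta|(1+|\theta|)^4$. This holds uniformly in $m$, and also for
$\hat S$. So the tails are uniformly small in $L^1$. Testing against bounded
Lipschitz functions proves the theorem for periodic $f$ and $g$.

\emph{Step 3: general weights.} Given $R>0$, choose smooth periodic functions
that agree with $f$ and $g$ on $[-R,R]$. On the event
$\{\|B\|+\|a\|\le R\}$, all $M_k$ and $Y_s$ lie in $[-R,R]$, so neither side
of the asserted limit changes. This event does not depend on $m$, and its
probability tends to $1$ as $R\to\infty$.
\end{proof}

\end{document}
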